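\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,bbm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbbm{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dxi}{\frac{d\xi}{(2\pi)^d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Neumann traces in extension domains]{Neumann heat traces and Riesz means in extension domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every bounded open set with the Sobolev extension property, the second term in the small-time expansion of the Neumann heat trace is given by the De Giorgi perimeter, whether finite or infinite. When the perimeter is finite, we obtain two-term asymptotics for Riesz means of every positive order. These results were known for Lipschitz sets. We assume nothing about the size of the topological boundary, which may have full Minkowski dimension. For arbitrary extension domains we also determine the exact order of the remainder in the heat trace and the exact exponent of the remainder in Weyl's law.
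\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Results on the heat trace}

Let $d\geq2$, let $\Omega\subset\R^d$ be a nonempty bounded open set, and let $-\Delta_\Omega$ be its Neumann Laplacian, the operator in $L^2(\Omega)$ whose form is $\int_\Omega|\nabla u|^2\,dx$ on $H^1(\Omega)$. We call $\Omega$ an \emph{extension domain} if the restriction $H^1(\R^d)\to H^1(\Omega)$ has a bounded linear right inverse; connectedness is not required. This is the standard hypothesis under which the spectrum is discrete and the leading term of Weyl's law holds. It is satisfied by Lipschitz sets and by Jones's $(\varepsilon,\delta)$-domains \cite{Jones}, which include the quasidisks.

The second term has required considerably more. The classical result for rough boundaries is due to Brown.

\begin{theorem}[\cite{Brown}]\label{thm:brown}
If $\Omega$ has Lipschitz boundary, then, as $t\to0^+$,
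\[
(4\pi t)^{d/2}\Tr(e^{t\Delta_\Omega})=|\Omega|+\frac{\sqrt{\pi t}}2\,\Haus^{d-1}(\partial\Omega)+o(\sqrt t)\,.
\]
\end{theorem}

Frank and Larson \cite{FLheat} recently revisited this theorem and made it uniform for convex sets. Both proofs separate a bulk region from a boundary layer of width $\sqrt t$. They use that the layer has volume of order $\sqrt t$ and that the boundary is locally a Lipschitz graph. Our main result shows that neither property is needed. We write
\[
\Per(\Omega):=|\nabla\1_\Omega|(\R^d)\in(0,\infty]
\]
for the perimeter in the sense of De Giorgi. For Lipschitz sets it equals $\Haus^{d-1}(\partial\Omega)$.

\begin{theorem}\label{thm:heat}
Let $\Omega\subset\R^d$ be a bounded extension domain. Then
\[
\lim_{t\to0^+}\frac{(4\pi t)^{d/2}\Tr(e^{t\Delta_\Omega})-|\Omega|}{\sqrt t}=\frac{\sqrt\pi}{2}\Per(\Omega)\,,
\]
where both sides may be infinite.
\end{theorem}

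Thus an extension domain has a second term of order $\sqrt t$ if and only if its perimeter is finite, and the Neumann spectrum determines the perimeter. In Appendix~\ref{app} we give an extension domain of finite perimeter whose boundary has Minkowski dimension $d$. For this set, estimates through the volume of a boundary layer give no power gain over the leading term, while Theorem~\ref{thm:heat} gives the usual expansion. The extension hypothesis cannot simply be dropped. Removing a diametral hyperplane from a ball leaves the perimeter unchanged but, by Theorem~\ref{thm:brown}, changes the second term.

When the perimeter is infinite, the size of the remainder is governed by
\[
\omega_\Omega(h):=\sup_{|y|\leq h}|\Omega\triangle(\Omega+y)|\,.
\]
This is at most $h\Per(\Omega)$, and it is at most twice the volume of the layer $\{x\in\Omega:\operatorname{dist}(x,\Omega^c)\leq h\}$.

\begin{theorem}\label{thm:order}
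Let $\Omega\subset\R^d$ be a bounded extension domain. Then, for $0<t\leq1$,
\[
c_d\,\omega_\Omega(\sqrt t)\leq(4\pi t)^{d/2}\Tr(e^{t\Delta_\Omega})-|\Omega|\leq C_\Omega\,\omega_\Omega(\sqrt t)\,,
\]
where $c_d>0$ depends only on $d$.
\end{theorem}

\subsection{Results for Riesz means}

For $\gamma\geq0$ put $L^{\rm sc}_{\gamma,d}:=(2\pi)^{-d}\int_{|\xi|<1}(1-|\xi|^2)^\gamma d\xi$ and
\[
\mathcal R_\gamma(\lambda):=\Tr(-\Delta_\Omega-\lambda)_-^\gamma-L^{\rm sc}_{\gamma,d}|\Omega|\lambda^{\gamma+d/2}\,.
\]
For $\gamma=0$ the trace is the number of eigenvalues below $\lambda$. The first main theorem of \cite{FLriesz} gives the asymptotics of $\mathcal R_\gamma$ for all $\gamma>0$ on Lipschitz sets. Its Neumann part holds under the optimal assumption on an extension domain.

\begin{theorem}\label{thm:riesz}
Let $\Omega\subset\R^d$ be a bounded extension domain. If $\Per(\Omega)<\infty$, then for every $\gamma>0$, as $\lambda\to\infty$,
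\[
\mathcal R_\gamma(\lambda)=\tfrac14L^{\rm sc}_{\gamma,d-1}\Per(\Omega)\,\lambda^{\gamma+\frac{d-1}2}+o(\lambda^{\gamma+\frac{d-1}2})\,.
\]
Conversely, if $\mathcal R_\gamma(\lambda)=O(\lambda^{\gamma+\frac{d-1}2})$ for some $\gamma\geq0$, then $\Per(\Omega)<\infty$.
\end{theorem}

Without any assumption on the perimeter we have the following bounds.

\begin{theorem}\label{thm:bounds}
Let $\Omega\subset\R^d$ be a bounded extension domain. Then, for $\lambda\geq1$ and $\gamma>0$,
\begin{align*}
|\mathcal R_\gamma(\lambda)|&\leq C_{\Omega,\gamma}\,\lambda^{\gamma+d/2}\,\omega_\Omega(\lambda^{-1/2})\,,\\
|\mathcal R_0(\lambda)|&\leq C_{\Omega}\,\lambda^{d/2}\,\omega_\Omega(\lambda^{-1/2})\ln(2\lambda)\,.
\end{align*}
\end{theorem}

The Weyl--Berry problem asks which dimension of the boundary controls $\mathcal R_0$. The Hausdorff dimension was ruled out for the Dirichlet problem in \cite{BC}. Upper bounds in terms of the Minkowski dimension, or of coverings of the boundary, were proved in \cite{Lapidus,NS,KS}. For the Neumann problem in extension domains our results identify the exponent. It is the dimension defined by fractional perimeters, which goes back to Visintin \cite{Visintin}.

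\begin{corollary}\label{cor:dim}
For every bounded extension domain $\Omega\subset\R^d$,
\[
\limsup_{\lambda\to\infty}\frac{\ln|\mathcal R_0(\lambda)|}{\ln\sqrt\lambda}=d-\liminf_{h\to0^+}\frac{\ln\omega_\Omega(h)}{\ln h}\,.
\]
\end{corollary}

Let us state what we do not prove. We obtain no second term for $\gamma=0$, where periodic billiard orbits enter \cite{Ivrii}, and our bound in that case contains a logarithm. The constants $C_\Omega$ are not expressed through simple geometric quantities, so the results do not bear on P\'olya's conjecture. Nor do we treat the Dirichlet problem, where small holes act through their capacity \cite{BC}.

The proofs use neither Theorem~\ref{thm:brown} nor \cite{FLriesz}. Following Kr\"oger \cite{Kroger}, we compute traces with plane waves. We then keep the error in his inequality, which is a quadratic form in the normal derivative of the plane wave. This form has a limit because the double layer potential is negligible at almost every point of the reduced boundary. The mechanism is familiar for $C^1$ domains \cite{FJR}, and we implement it by a blow-up argument, as for the heat content in \cite{MPPP}.

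Riesz means of order less than one need an additional idea. In \cite{FLriesz} they are reached through bounds that improve with the distance to the boundary, which are of no use when every point of a large region is close to a tiny hole. We prove instead that the boundary scatters like a perturbation of rank comparable to $\omega_\Omega$. This rests on the weak-type bound for triangular truncation \cite{GK}. Counting the large eigenvalues of a sandwiched resolvent is borrowed from the theory of the spectral shift function \cite{Sobolev}.

\section{The trace of functions of the Neumann Laplacian}

In this section we deduce the results of the introduction from three estimates, which are proved in Sections \ref{sec:initial}--\ref{sec:resolvent}. Elementary facts about $\omega_\Omega$ are collected in Lemma~\ref{lem:omega}.

\subsection{A representation by plane waves}

Throughout, $\Omega$ is a bounded extension domain and $0<h\leq1$. We set
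\[
U:=h^{-1}\Omega\,,\quad K:=\R^d\setminus U\,,\quad A:=-\Delta_U\,,\quad R(z):=(A-z)^{-1}\,,
\]
and $\omega:=\omega_U(1)=h^{-d}\omega_\Omega(h)$. Constants implied by $\lesssim$ may depend on $\Omega$ and on the parameters shown as subscripts, but never on $h$.

Let $\V:=H^1(U)$, so that $\V\subset L^2(U)\subset\V^*$. All pairings are linear in the second argument. We regard $A$ also as a map $\V\to\V^*$, and $R(z)$ as a map $\V^*\to\V$. Let $e_\xi(x):=e^{i\xi\cdot x}$, and let $\mu_\xi$ be the spectral measure of $A$ in the vector $e_\xi|_U$. Then
\begin{equation}\label{eq:moments}
\int d\mu_\xi=|U|\,,\qquad\int(E-|\xi|^2)\,d\mu_\xi(E)=0\,,
\end{equation}
and by Plancherel's theorem, for $f\geq0$,
\begin{equation}\label{eq:trace}
\Tr f(A)=\int_{\R^d}\int f(E)\,d\mu_\xi(E)\,\dxi\,.
\end{equation}

The failure of $e_\xi$ to be an eigenfunction is measured by
\[
b_\xi:=(A-|\xi|^2)e_\xi\in\V^*\,,\qquad\langle v,b_\xi\rangle=\int_U\Div(\overline v\,\nabla e_\xi)\,dx\,.
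\]
For $M>0$ and $z\notin[0,\infty)$ we define
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi_M(z)&:=\int_{|\xi|\leq M}\Bigl(\langle e_\xi,R(z)e_\xi\rangle-\frac{|U|}{|\xi|^2-z}\Bigr)\dxi\\
&\phantom{:}=\int_{|\xi|\leq M}\frac{\langle b_\xi,R(z)b_\xi\rangle}{(|\xi|^2-z)^2}\,\dxi\,.
\end{aligned}
\end{equation}
The second equality follows from \eqref{eq:moments} and
\[
\frac1{E-z}-\frac1{s-z}+\frac{E-s}{(s-z)^2}=\frac{(E-s)^2}{(E-z)(s-z)^2}\,.
\]

The three estimates are the following.

\begin{proposition}\label{prop:initial}
We have $\|b_\xi\|_{\V^*}^2\lesssim(1+|\xi|)^4\,\omega$. Moreover, uniformly in $M\geq5$,
\begin{equation}\label{eq:tail}
\int_{|\xi|>M}\mu_\xi([0,16])\,d\xi\lesssim\omega_U(1/M)\,.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:limit}
Assume that $\Per(\Omega)<\infty$, and let $\nu$ be the outer normal on the reduced boundary $\partial^*\Omega$. Then, for $\xi\in\R^d$ and $z\notin[0,\infty)$,
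\[
\lim_{h\to0^+}h^{d-1}\langle b_\xi,R(z)b_\xi\rangle=\int_{\partial^*\Omega}\frac{(\xi\cdot\nu)^2}{\sqrt{|\xi|^2-(\xi\cdot\nu)^2-z}}\,d\Haus^{d-1}\,,
\]
where the square root has positive real part.
\end{proposition}

\begin{proposition}\label{prop:resolvent}
For $0<|y|\leq1$ we have $|\Phi_M(1+iy)|\lesssim_M\omega/|y|$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:bounds}}

Let $\lambda=h^{-2}$. By scaling,
\[
\lambda^{-\gamma}\mathcal R_\gamma(\lambda)=\Tr(A-1)_-^\gamma-L_{\gamma,d}^{\rm sc}|U|\,.
\]
Let $\Gamma$ be the positively oriented boundary of the square $|\re z|\leq 1$, $|\im z|\leq1$. We claim that
\begin{equation}\label{eq:PhiGamma}
|\Phi_M(z)|\lesssim_M\frac{\omega}{|1-z|}\qquad\text{for }z\in\Gamma\setminus\{1\}\,.
\end{equation}
On the right side of the square this is Proposition~\ref{prop:resolvent}. On the other three sides it follows from \eqref{eq:Phi} and the first bound in Proposition~\ref{prop:initial}.

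\medskip\noindent\emph{Step 1. The case $\gamma>0$.} For $E\geq0$, Cauchy's formula gives
\[
(1-E)_+^\gamma=-\frac1{2\pi i}\int_\Gamma\frac{(1-z)^\gamma}{E-z}\,dz\,,
\]
and the integral converges absolutely, uniformly in $E$. We insert this in the part $|\xi|\leq M$ of \eqref{eq:trace} and bound the rest by \eqref{eq:tail}. For $M\geq5$ we obtain
\begin{equation}\label{eq:contour}
\Bigl|\lambda^{-\gamma}\mathcal R_\gamma(\lambda)+\frac1{2\pi i}\int_\Gamma(1-z)^\gamma\Phi_M(z)\,dz\Bigr|\lesssim\omega_U(1/M)\,.
\end{equation}
Taking $M=5$ and using \eqref{eq:PhiGamma} proves the first bound in the theorem.

\medskip\noindent\emph{Step 2. The case $\gamma=0$.} We use Pleijel's device \cite{Pleijel}. Let $\zeta:=1+ih$, and let $\Gamma'$ be $\Gamma$ without the segment from $\overline\zeta$ to $\zeta$. For $x=1-E\neq0$, this segment contributes $\pi^{-1}\arctan(h/x)$ to $\frac1{2\pi i}\int_\Gamma\frac{dz}{z-E}$. Since
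\[
\Bigl|\arctan\frac hx-\frac{hx}{x^2+h^2}\Bigr|\lesssim\frac{h^2}{x^2+h^2}\,,
\]
we have, for all $E\geq0$,
\[
\Bigl|\1_{\{E<1\}}+\frac1{2\pi i}\int_{\Gamma'}\frac{dz}{E-z}+\frac h\pi\re\frac1{E-\zeta}\Bigr|\lesssim h\im\frac1{E-\zeta}\,.
\]
(At $E=1$ the left side equals $1/2$.) We integrate against $\mu_\xi$ and against $|U|\delta_{|\xi|^2}$, subtract, and integrate over $|\xi|\leq5$. As $\int_{|\xi|\leq5}\im(|\xi|^2-\zeta)^{-1}d\xi\lesssim1$, this and \eqref{eq:tail} give
\[
|\mathcal R_0(\lambda)|\lesssim\omega+\int_{\Gamma'}|\Phi_5(z)|\,|dz|+h|\Phi_5(\zeta)|+h|U|\lesssim\omega\ln(2/h)\,.
\]
In the last step we used \eqref{eq:PhiGamma} and $\omega_\Omega(h)\gtrsim h$. \qed

\subsection{Proof of the asymptotics in Theorem \ref{thm:riesz}}

Let $\Per(\Omega)<\infty$. Then $h^{d-1}\omega_U(r)\leq r\Per(\Omega)$ for all $r>0$. By Propositions \ref{prop:initial} and \ref{prop:limit}, dominated convergence and rotation invariance, $h^{d-1}\Phi_M(z)\to\Per(\Omega)\,\phi_M(z)$, where
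\[
\phi_M(z):=\int_{|\xi|\leq M}\frac{\xi_d^2}{\sqrt{|\xi'|^2-z}\,(|\xi|^2-z)^2}\,\dxi\,,\qquad\xi=(\xi',\xi_d)\,.
\]
The bound \eqref{eq:PhiGamma} allows us to pass to the limit in the integral in \eqref{eq:contour}. Hence
\begin{equation}\label{eq:almost}
\limsup_{\lambda\to\infty}\Bigl|\frac{\mathcal R_\gamma(\lambda)}{\lambda^{\gamma+\frac{d-1}2}}+\frac{\Per(\Omega)}{2\pi i}\int_\Gamma(1-z)^\gamma\phi_M(z)\,dz\Bigr|\lesssim\frac1M\,.
\end{equation}

The part of $\phi_M$ coming from $|\xi'|>2$ is analytic near the closed square, so it does not contribute to the integral over $\Gamma$. For the other part we use
\[
\frac1{2\pi}\int_\R\frac{s^2}{\beta(s^2+\beta^2)^2}\,ds=\frac1{4\beta^2}\qquad(\re\beta>0)
\]
with $\beta^2=|\xi'|^2-z$. Since $|\beta|^2\gtrsim|1-z|$ on $\Gamma$, that part equals
\[
\frac14\int_{|\xi'|\leq2}\frac1{|\xi'|^2-z}\,\frac{d\xi'}{(2\pi)^{d-1}}+O\bigl(M^{-1}|1-z|^{-1/2}\bigr)\,.
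\]
Cauchy's formula now shows that
\[
-\frac1{2\pi i}\int_\Gamma(1-z)^\gamma\phi_M(z)\,dz=\tfrac14L^{\rm sc}_{\gamma,d-1}+O(M^{-1})\,.
\]
We conclude by letting $M\to\infty$ in \eqref{eq:almost}. \qed

\subsection{Proof of the remaining results}

We shall use, for $\gamma\geq0$, the identity
\begin{equation}\label{eq:laplace}
\Tr(e^{t\Delta_\Omega})-\frac{|\Omega|}{(4\pi t)^{d/2}}=\frac{t^{\gamma+1}}{\Gamma(\gamma+1)}\int_0^\infty e^{-t\lambda}\mathcal R_\gamma(\lambda)\,d\lambda\,,
\end{equation}
in which $\Gamma(\gamma+1)$ is Euler's Gamma function.

\begin{proof}[Proof of Theorem \ref{thm:order}]
For the upper bound we use \eqref{eq:laplace} with $\gamma=1$, Theorem~\ref{thm:bounds}, and $\omega_\Omega(\lambda^{-1/2})\leq(1+(t\lambda)^{-1/2})\,\omega_\Omega(\sqrt t)$. The range $\lambda\leq1$ contributes $O(t^2)$, which is admissible because $\omega_\Omega(\sqrt t)\gtrsim\sqrt t$.

For the lower bound let $h=\sqrt t$. The function $e^{-E}-e^{-s}+e^{-s}(E-s)$ is nonnegative. For $0\leq s\leq1$ and $E\geq0$ it is at least $(E-s)^2/(2e(1+E))$. Hence \eqref{eq:moments} and \eqref{eq:trace} give
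\[
\Tr e^{-A}-(4\pi)^{-d/2}|U|\geq\frac1{2e}\int_{|\xi|\leq1}\|b_\xi\|^2_{\V^*}\,\dxi\,.
\]
On restrictions of functions in $H^1(\R^d)$, the functional $b_\xi$ acts as the distribution
\begin{equation}\label{eq:btilde}
\widetilde b_\xi:=-i\,e_\xi\,\xi\cdot\nabla\1_U\,.
\end{equation}
Restriction has norm at most one. Therefore, with the unitary Fourier transform,
\[
\|b_\xi\|_{\V^*}^2\geq\|\widetilde b_\xi\|^2_{H^{-1}(\R^d)}=\int_{\R^d}\frac{(\xi\cdot p)^2}{1+|\xi+p|^2}\,|\widehat{\1_U}(p)|^2\,dp\,.
\]
The integral of this over $|\xi|\leq1$ is at least $c_d\int\min\{1,|p|^2\}|\widehat{\1_U}|^2dp$. Finally, for $|y|\leq1$,
\[
|U\triangle(U+y)|=\int|e^{ip\cdot y}-1|^2|\widehat{\1_U}|^2\,dp\leq4\int\min\{1,|p|^2\}|\widehat{\1_U}|^2\,dp\,.
\]
Scaling back gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heat} and of the converse in Theorem \ref{thm:riesz}]
If $\Per(\Omega)<\infty$, we insert the asymptotics of $\mathcal R_1$ in \eqref{eq:laplace}. The second term contributes $\frac14(4\pi t)^{-(d-1)/2}\Per(\Omega)$, as claimed. If $\Per(\Omega)=\infty$, then $\omega_\Omega(h)/h\to\infty$ by Lemma~\ref{lem:omega}, and Theorem~\ref{thm:order} shows that the limit is infinite. By \eqref{eq:laplace}, the latter is incompatible with $\mathcal R_\gamma(\lambda)=O(\lambda^{\gamma+(d-1)/2})$.
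\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
The inequality $\leq$ follows from Theorem~\ref{thm:bounds}. Conversely, if $\mathcal R_0(\lambda)=O(\lambda^{s/2})$ with $s\geq0$, then \eqref{eq:laplace} and Theorem~\ref{thm:order} give $\omega_\Omega(h)=O(h^{d-s})$.
\end{proof}

\section{Initial bounds}\label{sec:initial}

In this section we prove Proposition~\ref{prop:initial}. We use one known fact about the Neumann heat kernel $k_\Omega$ of an extension domain, namely the Gaussian bound
\begin{equation}\label{eq:gauss}
0\leq k_\Omega(t,x,y)\leq C_\Omega\,t^{-d/2}e^{-|x-y|^2/(8t)}\qquad\text{for }0<t\leq1\,;
\end{equation}
see \cite{Davies} and \cite[Lemma 3.1]{FLheat}.

\subsection{Extension at small scales}

\begin{lemma}\label{lem:ext}
For every $h\in(0,1]$ there is a linear extension operator $E\colon H^1(U)\to H^1(\R^d)$ with $\|E\|\lesssim1$.
\end{lemma}

\begin{proof}
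We have $\int_\Omega k_\Omega(t,x,y)\,dy=1$. By \eqref{eq:gauss}, at least half of this mass lies within distance $C\sqrt t$ of $x$. Using \eqref{eq:gauss} again, we recover the measure density condition of \cite{HKT},
\begin{equation}\label{eq:density}
|\Omega\cap B_r(x)|\gtrsim r^d\qquad\text{for }x\in\Omega\,,\ 0<r\leq1\,.
\end{equation}

Let $\{x_j\}$ be a maximal $h$-separated subset of $\Omega$, and put $B_j:=B_{2h}(x_j)$. Choose functions $\varphi_j$ on $\Omega$ that vanish outside $B_j$ and satisfy $\sum_j\varphi_j=1$. Choose also $\chi_j\in C_0^\infty(2B_j)$ with $\chi_j=1$ on $B_j$. All of these may be taken with values in $[0,1]$ and gradients $O(1/h)$.

Let $\mathcal E$ be a fixed extension operator for $\Omega$. For $u\in H^1(\Omega)$ put $v_j:=\mathcal E(\varphi_ju)$. Then
\[
h\|\nabla v_j\|_{L^2(\R^d)}\lesssim h\|\nabla u\|_{L^2(\Omega\cap B_j)}+\|u\|_{L^2(\Omega\cap B_j)}\,.
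\]
By \eqref{eq:density} and Poincar\'e's inequality in the ball $2B_j$,
\[
\|v_j\|_{L^2(2B_j)}\lesssim h\|\nabla v_j\|_{L^2(\R^d)}+\|u\|_{L^2(\Omega\cap B_j)}\,.
\]
The balls $2B_j$ have bounded overlap. So $v:=\sum_j\chi_jv_j$ is an extension of $u$ with $h\|\nabla v\|+\|v\|\lesssim h\|\nabla u\|+\|u\|$. Rescaling gives the lemma.
\end{proof}

\subsection{The boundary source}

Define
\[
m:=e^{\Delta}\1_U\,,\qquad\eta:=|\1_U-m|+|\nabla m|\,.
\]
Then $0\leq\eta\lesssim1$, and Lemma~\ref{lem:omega} gives
\begin{equation}\label{eq:eta}
\int_{\R^d}\eta\,dx\lesssim\omega\,.
\end{equation}
The function $\eta$ takes the place of the indicator of a boundary layer. A small hole contributes to it only in proportion to its volume.

For $g\in C^2(\R^d)$ with bounded derivatives up to order two, define $b(g)\in\V^*$ by $\langle v,b(g)\rangle:=\int_U\Div(\overline v\nabla g)\,dx$. We write $\1_U=(\1_U-m)+m$ and integrate by parts in the second term. For $V\in H^1(\R^d)$ this gives
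\begin{equation}\label{eq:source}
|\langle V|_U,b(g)\rangle|\leq\int_{\R^d}\eta\,(|V|+|\nabla V|)(|\nabla g|+|\Delta g|)\,dx\,.
\end{equation}
Taking $V=Ev$, we deduce that
\begin{equation}\label{eq:source2}
\|b(g)\|_{\V^*}^2\lesssim\int_{\R^d}\eta\,(|\nabla g|^2+|\Delta g|^2)\,dx\,.
\end{equation}
With $g=e_\xi$ this is the first assertion of Proposition~\ref{prop:initial}.

\subsection{High frequencies of low eigenfunctions}

We now prove \eqref{eq:tail}. Let $u_j$ be orthonormal eigenfunctions of $A$ with eigenvalues $\lambda_j$, extended by zero to $\R^d$. All sums below run over $\lambda_j\leq16$. By \eqref{eq:gauss},
\begin{equation}\label{eq:ptw}
\sum_j|u_j(x)|^2\leq e^{16}k_U(1,x,x)\lesssim1\qquad\text{for }x\in U\,.
\end{equation}
Put
\[
V_j:=(M^2+\lambda_j)(M^2-\Delta)^{-1}u_j\,,\qquad a_G(w,v):=\int_G(M^{-2}\nabla\overline w\cdot\nabla v+\overline wv)\,dx\,,
\]
and $a_G(v):=a_G(v,v)$. For $w\in H^1(\R^d)$ we have $a_U(w,u_j)=a_{\R^d}(w,V_j)$, that is,
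\[
a_U(w,u_j-V_j)=a_K(w,V_j)\,.
\]
We choose for $w$ the extension of $(u_j-V_j)|_U$ given by Lemma~\ref{lem:ext} at scale $h/M$. This yields $a_U(u_j-V_j)\lesssim a_K(V_j)$, and therefore
\[
\|u_j-V_j\|_{L^2(\R^d)}^2\lesssim a_K(V_j)\,.
\]
The Fourier transform of $u_j-V_j$ is $\frac{|\xi|^2-\lambda_j}{|\xi|^2+M^2}\,\widehat u_j$. For $|\xi|>M\geq5$ the fraction is at least $9/50$. Thus the left side of \eqref{eq:tail} is $\lesssim\sum_ja_K(V_j)$.

Let $G$ be the convolution kernel of $(1-\Delta)^{-1}$, put $\rho:=G+|\nabla G|$, and let $\rho_M(x):=M^d\rho(Mx)$. The function $\rho$ is integrable and decays exponentially. By \eqref{eq:ptw} and Minkowski's inequality,
\[
\Bigl(\sum_j\bigl(|V_j|^2+M^{-2}|\nabla V_j|^2\bigr)\Bigr)^{1/2}\lesssim\rho_M*\1_U\lesssim1\,.
\]
Consequently $\sum_ja_K(V_j)\lesssim\int_K\rho_M*\1_U\,dx\lesssim\omega_U(1/M)$, by Lemma~\ref{lem:omega}. \qed

\section{Estimates close to the reduced boundary}

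In this section $\Per(\Omega)<\infty$, and we prove Proposition~\ref{prop:limit}. We use De Giorgi's theorem \cite[Theorem 3.59]{AFP} in the following form. We have $\nabla\1_\Omega=-\nu\,\Haus^{d-1}|_{\partial^*\Omega}$. Moreover, for $x\in\partial^*\Omega$ the sets $h^{-1}(\Omega-x)$ converge locally in measure, as $h\to0^+$, to the half-space $G_{\nu(x)}$, where $G_\nu:=\{y:y\cdot\nu<0\}$.

\subsection{A blow-up lemma}

Let $\mathsf B(p)$ be vector-valued and $\mathsf Q(p)$ matrix-valued. Assume that their entries are bounded rational functions on $\R^d$ whose denominators have no real zeros, and that $\mathsf B(0)=0$. With $D:=-i\nabla$ and $s_G:=\1_G-\1_{G^c}$, define
\[
F(G):=\mathsf Q(D)\bigl(s_G\,\mathsf B(D)\1_G\bigr)\,.
\]
For the half-space $G_\nu$ all functions involved depend only on $\tau=y\cdot\nu$, and a multiplier $\mathsf B(D)$ acts as $\mathsf B(\nu D_\tau)$. Since $\mathsf B(0)=0$, the function $F(G_\nu)$ is square integrable in $\tau$. We denote its norm in $L^2(\R)$ by $\|F(G_\nu)\|_\nu$.

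\begin{lemma}\label{lem:blowup}
We have
\[
\lim_{h\to0^+}h^{d-1}\|F(U)\|_{L^2(\R^d)}^2=\int_{\partial^*\Omega}\|F(G_\nu)\|_\nu^2\,d\Haus^{d-1}\,.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We first prove the formula when $\mathsf B$ and $\mathsf Q$ are instead Schwartz functions, still with $\mathsf B(0)=0$. Write $\mathsf B(p)=\sum_jip_j\beta_j(p)$ with Schwartz functions $\beta_j$, and let $W(G)$ be the vector field with components
\[
W_j(G):=\beta_j(D)^*\bigl(s_G\,\mathsf Q(D)^*F(G)\bigr)\,.
\]
It is built from $\1_G$ and $s_G$ by convolutions with Schwartz kernels and by products. Hence it is continuous and bounded uniformly in $G$, and $W(G)(0)$ is continuous in $G$ under local convergence in measure. Since $\mathsf B(D)\1_U=\sum_j\beta_j(D)\partial_j\1_U$,
\[
h^{d-1}\|F(U)\|^2=-\int_{\partial^*\Omega}\nu(x)\cdot\overline{W\bigl(h^{-1}(\Omega-x)\bigr)(0)}\,d\Haus^{d-1}(x)\,.
\]
The same computation in one dimension gives $\|F(G_\nu)\|_\nu^2=-\nu\cdot\overline{W(G_\nu)(0)}$. The claim follows by dominated convergence.

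\medskip\noindent\emph{Step 2.} Let $\chi_M(p):=e^{-|p|^2/M^2}$. For a bounded function $g$ of bounded variation,
\begin{equation}\label{eq:bv}
\|g-\chi_M(D)g\|_{L^2}^2\lesssim M^{-1}\|g\|_{L^\infty}|\nabla g|(\R^d)\,.
\end{equation}
Take $g=\1_U$ and recall that $\Per(U)=h^{1-d}\Per(\Omega)$. We see that replacing $\mathsf B$ by $\chi_M\mathsf B$ changes $h^{(d-1)/2}\|F(U)\|$ by $O(M^{-1/2})$.

The function $g_M:=(\chi_M\mathsf B)(D)\1_U$ is smooth, and it satisfies $\|g_M\|_{L^\infty}\lesssim_M1$ and $\|\nabla g_M\|_{L^1}\lesssim_M\Per(U)$. So $s_Ug_M$ has total variation $\lesssim_M\Per(U)$. By \eqref{eq:bv}, replacing also $\mathsf Q$ by $\chi_N\mathsf Q$ causes a further change of $O_M(N^{-1/2})$.

The same two bounds hold for $\|F(G_\nu)\|_\nu$, uniformly in $\nu$. We apply Step 1 to $\chi_M\mathsf B$ and $\chi_N\mathsf Q$, and then let $N\to\infty$ and $M\to\infty$, in this order.
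\end{proof}

\subsection{Proof of Proposition \ref{prop:limit}}

By Proposition~\ref{prop:initial}, the analytic functions $h^{d-1}\langle b_\xi,R(z)b_\xi\rangle$ are locally bounded in $\C\setminus[0,\infty)$, uniformly in $h$. By Vitali's theorem it suffices to consider $z=-\kappa^2$ with $\kappa>0$. Constants in this proof may depend on $\xi$ and $\kappa$.

\medskip\noindent\emph{Step 1. An approximate solution.} In this proof we write
\[
a_G(w,v):=\int_G(\nabla\overline w\cdot\nabla v+\kappa^2\overline wv)\,dx\,.
\]
We compare $v:=R(-\kappa^2)b_\xi$ with twice the single layer potential of \eqref{eq:btilde}, that is, with $V:=2(\kappa^2-\Delta)^{-1}\widetilde b_\xi\in H^1(\R^d)$. For $w\in H^1(\R^d)$,
\[
a_U(w,v)=\langle w,\widetilde b_\xi\rangle=\tfrac12\bigl(a_U(w,V)+a_K(w,V)\bigr)\,,
\]
and so
\begin{equation}\label{eq:defect}
a_U(w,V-v)=\tfrac12\bigl(a_U(w,V)-a_K(w,V)\bigr)\,.
\end{equation}

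Let $\mathsf v(p):=(\kappa,i(\xi+p))\in\C^{1+d}$, let $\mathsf P(p)$ be the orthogonal projection onto $\mathsf v(p)$, and put $\mathsf B(p):=2(\xi\cdot p)\,\mathsf v(p)/|\mathsf v(p)|^2$. Then
\[
(\kappa w,\nabla w)=e_\xi\,\mathsf v(D)(e_{-\xi}w)\,,\qquad(\kappa V,\nabla V)=e_\xi\,\mathsf B(D)\1_U\,.
\]
Hence $\langle\widetilde b_\xi,V\rangle=\frac12\|\mathsf B(D)\1_U\|^2$. Moreover, the right side of \eqref{eq:defect} is bounded in absolute value by
\[
\tfrac12\,a_{\R^d}(w,w)^{1/2}\,\bigl\|\mathsf P(D)(s_U\mathsf B(D)\1_U)\bigr\|\,.
\]
Choosing $w=E(V|_U-v)$ gives $\|V-v\|_\V\lesssim\|\mathsf P(D)(s_U\mathsf B(D)\1_U)\|$. Since $\|b_\xi\|_{\V^*}^2\lesssim h^{1-d}$, we arrive at
\begin{equation}\label{eq:compare}
\Bigl|\langle b_\xi,v\rangle-\tfrac12\|\mathsf B(D)\1_U\|^2\Bigr|\lesssim h^{\frac{1-d}2}\bigl\|\mathsf P(D)(s_U\mathsf B(D)\1_U)\bigr\|\,.
\end{equation}

\medskip\noindent\emph{Step 2. The half-space.} We apply Lemma~\ref{lem:blowup} with $\mathsf Q=1$ and with $\mathsf Q=\mathsf P$. Put $\beta:=(\kappa^2+|\xi|^2-(\xi\cdot\nu)^2)^{1/2}$. For the half-space $G_\nu$, the function corresponding to $V$ is the tangential plane wave times
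\[
V_\nu(\tau)=i\,(\xi\cdot\nu)\,\beta^{-1}e^{-\beta|\tau|}\,.
\]
Therefore
\[
\tfrac12\|\mathsf B(D)\1_{G_\nu}\|_\nu^2=\frac12\int_\R(|V_\nu'|^2+\beta^2|V_\nu|^2)\,d\tau=\frac{(\xi\cdot\nu)^2}\beta\,.
\]
For $w\in H^1(\R)$, the integrals of $\overline w'V_\nu'+\beta^2\overline wV_\nu$ over the two half-lines are both equal to $i(\xi\cdot\nu)\overline{w(0)}$. This says that $\mathsf P(D)(s_{G_\nu}\mathsf B(D)\1_{G_\nu})=0$.

By the lemma, the right side of \eqref{eq:compare} is $o(h^{1-d})$, and $\frac12h^{d-1}\|\mathsf B(D)\1_U\|^2$ converges to the asserted limit. \qed

\section{A resolvent bound close to the spectrum}\label{sec:resolvent}

It remains to prove Proposition~\ref{prop:resolvent}. Throughout this section $z=1+iy$ with $0<|y|\leq1$, and all constants are independent of $y$. We write $A_0:=-\Delta$ in $L^2(\R^d)$ and $R_0:=(A_0-z)^{-1}$. Singular values are denoted by $s_n(\cdot)$, and the trace and Hilbert--Schmidt norms by $\|\cdot\|_1$ and $\|\cdot\|_2$.

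\subsection{The sandwiched free resolvent}

The following lemma is classical \cite[Chapter III]{GK}. We include a short proof.

\begin{lemma}\label{lem:GK}
Let $Y$ be a trace class operator in $L^2(\R^d)$, and let $Y^\triangleright$ be the operator with kernel $\1_{\{x_1>x_1'\}}Y(x,x')$. Then $s_n(Y^\triangleright)\lesssim\|Y\|_1/n$.
\end{lemma}

\begin{proof}
By splitting $Y$ into four parts we may assume $Y\geq0$. Cut $\R^d$ into finitely many slabs perpendicular to the first axis. Let $T$ be the part of $Y$ strictly below the resulting block diagonal, plus half of the block diagonal. Then $T=\frac12Y+iW$ with $W$ self-adjoint and of trace class.

Let $t>0$. Since $T$ is block triangular, $|\det(1+tT)|\leq e^{t\Tr Y/2}$. On the other hand,
\[
\det(1+tT)=\det(1+itW)\,\det\bigl(1+\tfrac t2Y^{1/2}(1+itW)^{-1}Y^{1/2}\bigr)\,.
\]
The last determinant has modulus at least one, because $(1+itW)^{-1}$ has nonnegative real part. Thus $\prod_n(1+t^2s_n(W)^2)\leq e^{t\Tr Y}$, and at most $t\Tr Y/\ln2$ singular values of $W$ exceed $1/t$. It follows that $s_n(T)\lesssim\Tr Y/n$. As the slabs are refined, $T\to Y^\triangleright$ in Hilbert--Schmidt norm.
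\end{proof}

\begin{lemma}\label{lem:weak}
Let $a$ range over a bounded set of Schwartz functions. Then
\[
s_n\bigl(\sqrt\eta\,a(D)R_0\sqrt\eta\bigr)\lesssim\omega/n\qquad\text{for all }n\geq1\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:eta} and a factorization into Hilbert--Schmidt operators,
\begin{equation}\label{eq:L1}
\|\sqrt\eta\,\sigma(D)\sqrt\eta\|_1\lesssim\omega\,\|\sigma\|_{L^1}\,.
\end{equation}
This handles the part of $a$ away from the unit sphere. By a partition of unity and symmetry, we may therefore assume that $a$ is supported in $\{\xi_1\geq c,\ |\xi|\leq2\}$ for some $c>0$, and that $y>0$.

Write $\xi=(\xi_1,\xi'')$, and let $\kappa:=\sqrt{z-|\xi''|^2}$ be the root in the first quadrant. The symbol of $a(D)R_0$ is $\widetilde a/(\xi_1-\kappa)$, where $\widetilde a:=a/(\xi_1+\kappa)$ is uniformly bounded and uniformly Lipschitz in $\xi_1$. Put
\[
\alpha(\xi''):=\widetilde a(\re\kappa,\xi'')\,,\qquad\sigma_0:=\alpha\Bigl(\frac1{\xi_1-\kappa}-\frac1{\xi_1-\kappa-i}\Bigr)\,.
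\]
The difference $\widetilde a/(\xi_1-\kappa)-\sigma_0$ is bounded by a constant times $(1+\xi_1^2)^{-1}\1_{\{|\xi''|\leq2\}}$. So \eqref{eq:L1} applies to it.

For $\im\zeta>0$, the kernel of $(D_1-\zeta)^{-1}$ is supported in $x_1\geq x_1'$, and that of $(D_1-\overline\zeta)^{-1}$ in $x_1\leq x_1'$. The function $P_\zeta:=(\xi_1-\zeta)^{-1}-(\xi_1-\overline\zeta)^{-1}$ has norm $2\pi$ in $L^1(\R)$. Hence
\[
\sqrt\eta\,\sigma_0(D)\sqrt\eta=\bigl(\sqrt\eta\,\sigma_1(D)\sqrt\eta\bigr)^\triangleright\quad\text{with }\sigma_1:=\alpha\,(P_\kappa-P_{\kappa+i})\,,
\]
and $\|\sigma_1\|_{L^1}\lesssim1$. We conclude by \eqref{eq:L1} and Lemma~\ref{lem:GK}.
\end{proof}

\subsection{Comparing the two Laplacians}

Let $\psi:=e^{\Delta/2}$. For $g\in L^2(\R^d)$ define
\[
Jg:=(\psi g)|_U\,,\qquad Zg:=\sqrt\eta\,(\psi g,\nabla\psi g,\Delta\psi g)\,.
\]
The operator $B:=AJ-JA_0$ is given by $Bg=b(\psi g)$. From \eqref{eq:source2} and \eqref{eq:source} we get
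\begin{equation}\label{eq:B}
\|Bg\|_{\V^*}\lesssim\|Zg\|\,,\qquad|\langle Jg',Bg\rangle|\lesssim\|Zg'\|\,\|Zg\|\,.
\end{equation}

We remove the spectrum near $1$ by raising the energy of low frequencies. With $\Lambda:=8e^{25}$, put
\[
\widetilde A:=A+\Lambda JJ^*\,,\qquad\widetilde A_0:=A_0+\Lambda\psi^2\,,\qquad\widetilde B:=\widetilde AJ-J\widetilde A_0\,.
\]
Then $\widetilde A_0\geq\ln\Lambda>25$, and $\widetilde B=B-\Lambda\1_Ue^\Delta\1_K\psi$. By Jensen's inequality,
\[
\|\1_Ue^\Delta\1_Kf\|^2\leq\int_Km|f|^2\,dx\leq\int_{\R^d}\eta|f|^2\,dx\,.
\]
Therefore
\begin{equation}\label{eq:Btilde}
\|\widetilde Bg\|_{\V^*}\lesssim\|Zg\|\,.
\end{equation}

\begin{lemma}\label{lem:coercive}
There is a subspace $\mathcal N\subset L^2(U)$ with $\dim\mathcal N\lesssim\omega$ such that $\langle w,(\widetilde A-1)w\rangle\geq\frac7{17}\|w\|_\V^2$ for all $w\in\V$ orthogonal to $\mathcal N$ in $L^2(U)$.
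\end{lemma}

\begin{proof}
Let $\Pi:=\1(A\leq16)$ and $\Theta:=\1_U\1(|D|\leq5)\1_U$, so that $\Lambda JJ^*\geq8\Theta$. By \eqref{eq:tail}, $\Tr\Pi(1-\Theta)\Pi\lesssim\omega$. Let $\mathcal N$ be spanned by the eigenvectors of $\Pi(1-\Theta)\Pi$ with eigenvalue larger than $1/2$.

For $w\perp\mathcal N$ write $w_1:=\Pi w$ and $w_2:=w-w_1$. Then
\[
\langle w,\Theta w\rangle\geq\tfrac12\langle w_1,\Theta w_1\rangle-\|w_2\|^2\geq\tfrac14\|w_1\|^2-\|w_2\|^2\,.
\]
Hence $\langle w,(\widetilde A-1)w\rangle\geq\langle w_1,(A+1)w_1\rangle+\langle w_2,(A-9)w_2\rangle$. Since $E-9\geq\frac7{17}(E+1)$ for $E\geq16$, the lemma follows.
\end{proof}

\subsection{Completing the proof of Proposition \ref{prop:resolvent}}

Abbreviate $R:=R(z)$, and let
\[
\mathcal F:=J^*(JR_0-RJ)=J^*RBR_0\,.
\]
Since $J$ is Hilbert--Schmidt, $\mathcal F$ is of trace class. Computing the trace in Fourier space, we find
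\[
\Phi_M(z)=-\Tr\bigl(\1(|D|\leq M)\,e^{|D|^2}\mathcal F\bigr)\,.
\]
So it suffices to prove that
\begin{equation}\label{eq:goal}
\|\mathcal F\|_1\lesssim\omega/|y|\,.
\end{equation}

\medskip\noindent\emph{Step 1. A closed system of inequalities.} By \eqref{eq:B} we can factor $B=SZ$ and $J^*B=Z^*TZ$, where $\|S\|+\|T\|\lesssim1$ and $S$ vanishes on $(\ran Z)^\perp$. Given $g\in L^2(\R^d)$, set
\[
u:=RBg\,,\qquad f:=J^*u\,,\qquad\varphi:=TZg-S^*u\,.
\]
We apply $J^*$ to the equation $(A-z)u=Bg$ and use $J^*A=A_0J^*+B^*$. This gives $(A_0-z)f=J^*Bg-B^*u$, that is,
\begin{equation}\label{eq:f}
f=R_0Z^*\varphi\,.
\end{equation}

Next, set
\[
f_1:=\Lambda(\widetilde A_0-z)^{-1}f\,,\qquad w:=u-Jf_1\,.
\]
We have $(\widetilde A-z)u=Bg+\Lambda Jf$ and $(\widetilde A-z)Jf_1=\widetilde Bf_1+\Lambda Jf$. Subtracting, we get
\[
(\widetilde A-z)w=Bg-\widetilde Bf_1\,.
\]
Assume that $w\perp\mathcal N$. We pair the last equation with $w$ and take real parts. Lemma~\ref{lem:coercive}, \eqref{eq:B} and \eqref{eq:Btilde} then give $\|w\|_\V\lesssim\|Zg\|+\|Zf_1\|$. Using \eqref{eq:B} again, we obtain for every $g'$ that
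\[
|\langle Zg',S^*u\rangle|=|\langle Bg',w+Jf_1\rangle|\lesssim\|Zg'\|\,(\|Zg\|+\|Zf_1\|)\,.
\]
The vector $S^*u$ lies in the closure of $\ran Z$. Hence, with a constant $C_0$ independent of $h$ and $y$,
\begin{equation}\label{eq:loop}
\|\varphi\|\leq C_0(\|Zg\|+\|Zf_1\|)\qquad\text{if }w\perp\mathcal N\,.
\end{equation}

\medskip\noindent\emph{Step 2. Discarding $O(\omega)$ directions.} By \eqref{eq:f},
\[
Zf_1=X\varphi\,,\qquad X:=\Lambda Z(\widetilde A_0-z)^{-1}R_0Z^*\,.
\]
Each matrix entry of $X$ has the form treated in Lemma~\ref{lem:weak}, so $s_n(X)\lesssim\omega/n$. Thus $\|X\varphi\|\leq\|\varphi\|/(2C_0)$ for all $\varphi$ in a closed subspace of codimension $\lesssim\omega$.

Both $w$ and $\varphi$ depend linearly and continuously on $g$. Therefore the set of $g$ for which $w\perp\mathcal N$ and $\varphi$ lies in that subspace is a closed subspace $\mathcal G$ of codimension $r\lesssim\omega$. By \eqref{eq:loop},
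\[
\|\varphi\|\leq2C_0\|Zg\|\qquad\text{for }g\in\mathcal G\,.
\]
So there is an operator $\Psi$ with $\|\Psi\|\leq2C_0$ such that $\varphi=\Psi Zg$ for $g\in\mathcal G$. In view of \eqref{eq:f}, the operator $J^*RB-R_0Z^*\Psi Z$ vanishes on $\mathcal G$. It follows that $\mathcal F$ differs from
\[
\mathcal F_1:=R_0Z^*\Psi ZR_0
\]
by an operator of rank at most $r$.

\medskip\noindent\emph{Step 3. Conclusion.} By \eqref{eq:eta},
\[
\|ZR_0\|_2^2=\|R_0Z^*\|_2^2\lesssim\omega\int_{\R^d}\frac{(1+|\xi|^4)e^{-|\xi|^2}}{||\xi|^2-z|^2}\,d\xi\lesssim\frac\omega{|y|}\,.
\]
Hence $\|\mathcal F_1\|_1\lesssim\omega/|y|$. The definition of $\mathcal F$ gives $\|\mathcal F\|\leq2/|y|$, and Step 2 gives $s_{n+r}(\mathcal F)\leq s_n(\mathcal F_1)$. Therefore
\[
\|\mathcal F\|_1\leq r\|\mathcal F\|+\|\mathcal F_1\|_1\lesssim\omega/|y|\,.
\]
This proves \eqref{eq:goal}, and with it the proposition. \qed

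\appendix

\section{Geometric toolbox}\label{app}

We record the properties of $\omega_\Omega$ used above and construct the example announced in the introduction.

\begin{lemma}\label{lem:omega}
Let $G\subset\R^d$ be a nonempty bounded open set, and let $h,s>0$.
\begin{enumerate}
\item We have $\omega_G(sh)\leq(1+s)\,\omega_G(h)$. In particular, $\omega_G(h)\geq\frac12\omega_G(1)\,h$ for $h\leq1$.
\item If $\rho\in L^1(\R^d)$ and $\rho_{1/h}(x):=h^{-d}\rho(x/h)$, then
\[
\Bigl\|\rho_{1/h}*\1_G-\Bigl(\int\rho\Bigr)\1_G\Bigr\|_{L^1}\leq\omega_G(h)\int(1+|y|)|\rho(y)|\,dy\,.
\]
\item We have $\omega_G(h)\leq h\Per(G)$. If $\Per(G)=\infty$, then $\omega_G(h)/h\to\infty$ as $h\to0^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $y\mapsto\|\1_G(\cdot-y)-\1_G\|_{L^1}$ is subadditive. This gives (1), and (2) follows from (1) by Minkowski's inequality. The first part of (3) is the usual bound on translations in $BV$. For the second part, (2) gives $\|\nabla e^{h^2\Delta}\1_G\|_{L^1}\lesssim\omega_G(h)/h$, and the total variation is lower semicontinuous under convergence in $L^1$.
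\end{proof}

\begin{proposition}
For every $d\geq2$ there is a bounded extension domain in $\R^d$ that has finite perimeter and whose boundary has upper inner Minkowski dimension $d$.
\end{proposition}

\begin{proof}
For $n\geq3$ let $\ell_n:=2^{-n^2}$, and let $Q_n$ be the cube of side $2^{-n-2}$ centered at $(2^{-n},0,\ldots,0)$. From the unit ball remove the origin and, for each $n$, the closed balls of radius $\ell_n^3$ centered at the points of $Q_n\cap\ell_n\mathbb Z^d$. Call the resulting open set $\Omega$.

The holes have total perimeter $\lesssim\sum_n\ell_n^{-d}\ell_n^{3(d-1)}<\infty$. The set of points of $\Omega$ within distance $\sqrt d\,\ell_n$ of the boundary has measure $\gtrsim2^{-nd}=\ell_n^{d/n}$. So the Minkowski dimension is $d$.

The concentric doubles of the holes are pairwise disjoint and contained in the unit ball. Given $u\in H^1(\Omega)$, we fill each hole as follows. We subtract the mean of $u$ over the surrounding annulus, apply a rescaled extension operator for the annulus, and add the mean back. By Poincar\'e's inequality, the $H^1$-norm in the hole is bounded by a constant times the $H^1$-norm in the annulus, independently of the radius. Since a point is removable for $H^1$ when $d\geq2$, this gives a bounded linear extension to the unit ball, and hence to $\R^d$.
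\end{proof}

\end{document}
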